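# An oracle separation for knowledge complexity with constant error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knowledge complexity measures how much an interactive proof reveals to its verifier. Languages with proofs of logarithmic knowledge complexity lie in $\mathsf{BPP}^{\mathsf{NP}}$ (Goldreich, Ostrovsky and Petrank), and even in $\mathsf{AM}\cap\mathsf{coAM}$ (Petrank and Tardos). Both theorems assume negligible error. This assumption cannot be met by repeating the proof, because repetition also multiplies the knowledge revealed.

Do the theorems hold for proofs with the customary error $1/3$? We show that, relative to an oracle, they do not. For every unbounded function $k$, however slowly growing, there is an oracle and a language outside $\mathsf{BPP}^{\mathsf{NP}}$ that has a public-coin proof with error $1/3$ and perfect knowledge complexity $k$. We also find the exact threshold. For $k=O(\log n)$ and error $\epsilon$, the containment in $\mathsf{BPP}^{\mathsf{NP}}$ holds relative to every oracle if and only if $k=O(\log(1/\epsilon))$. The separation rests on a new expansion for the advantage of a decision list on a recursively defined distribution.

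## 1. Introduction

### 1.1. Overview of problem

In an interactive proof, an all-powerful prover tries to convince an efficient verifier that a statement is true. Goldwasser et al. (1989) proposed measuring what the verifier learns in the process, and Goldreich and Petrank (1999) gave the definitions now in use. Informally, a proof has knowledge complexity $k$ if an efficient simulator can reproduce the conversation with $k$ bits of outside help. A basic task is to determine how hard a language can be when $k$ is small.

The answer may depend on the error of the proof, as three observations illustrate.

- **Zero knowledge.** For $k=0$, repetition lowers the error at no cost. The containment of statistical zero knowledge in $\mathsf{AM}\cap\mathsf{coAM}$ (Fortnow 1989, Aiello and Håstad 1991) therefore does not depend on the convention chosen for the error.
- **A few bits of knowledge.** Going from error $1/3$ to negligible error takes $\omega(\log n)$ repetitions. Even for $k=1$, the resulting bound on the knowledge is superlogarithmic.
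- **Laconic provers.** A deterministic prover that sends $b$ bits reveals at most $b$ bits of knowledge. Such provers are usually studied with constant error (Goldreich and Håstad 1998, Goldreich et al. 2002).

For negligible error, Goldreich et al. (1998) proved that logarithmic statistical knowledge complexity implies membership in $\mathsf{BPP}^{\mathsf{NP}}$. Petrank and Tardos (2002) improved the conclusion to $\mathsf{AM}\cap\mathsf{coAM}$. They also stressed that error reduction is not free, and studied how the error and the knowledge complexity interact. These works leave open whether the containments hold with constant error. We show that no relativizing argument can establish either one.

### 1.2. Main contributions

**1.2.1. A separation with constant error.** Let $k$ be any unbounded function. We construct an oracle and a language outside $\mathsf{BPP}^{\mathsf{NP}}$, and hence outside $\mathsf{AM}\cup\mathsf{coAM}$, that has a proof with error $1/3$ and perfect knowledge complexity $k$. The proof is public-coin and has negligible completeness error. Its knowledge bound holds against every verifier.

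**1.2.2. The exact threshold.** Write $\lambda=\log(1/\epsilon)$ and suppose that $k=O(\log n)$. The separation holds whenever $k/\lambda$ is unbounded. A complementary algorithm gives the containment in $\mathsf{BPP}^{\mathsf{NP}}$ whenever $k/\lambda$ is bounded. With an $\mathsf{NP}$ oracle, time $n^{O(1+k/\lambda)}$ always suffices, and time $n^{\Omega(k/(\lambda+\log k))}$ can be necessary.

**1.2.3. An expansion for decision lists.** Our hard instances have $L$ levels of recursion. One level can be solved in polynomial time, so the hardness of the levels must be shown to multiply. We expand the advantage of a decision list of width $w$ as a sum over chains of subproblems. The size of this sum involves the factor $w^2$ only once, whereas a direct recursion would incur it at every level.

### 1.3. Limitations of our results and additional literature review

**1.3.1. Relativization.** Our separation is relative to an oracle. Removing the oracle would separate $\mathsf{PSPACE}$ from $\mathsf{BPP}^{\mathsf{NP}}$. The classical containments use the simulator and the verifier as black boxes, so the separation does apply to the known method of proof.

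**1.3.2. Scope.** We do not place the language outside the whole polynomial hierarchy. Our algorithm gives membership in $\mathsf{BPP}^{\mathsf{NP}}$, not in $\mathsf{AM}\cap\mathsf{coAM}$. We also say nothing about the more restrictive "hint" measure of knowledge, for which logarithmic knowledge collapses to zero knowledge (Sahai and Vadhan 2003).

**1.3.3. Additional literature review.** Bellare and Petrank (1992) obtained the containment in $\mathsf{BPP}^{\mathsf{NP}}$ when the product of the knowledge complexity and the number of rounds is logarithmic. Petrank and Tardos (2002) showed that negligible error below $2^{-3k}$ implies membership in $\mathsf{AM}^{\mathsf{NP}}$, for any $k$.

Aiello et al. (1990) gave an oracle relative to which interactive proofs with unboundedly many rounds escape the polynomial hierarchy. Mantri (2026) did so with an efficient quantum prover, and obtained width lower bounds that multiply over the levels of a recursion. Neither work addresses knowledge complexity. Both use switching arguments, and in Mantri's construction a single oracle bit changes the answer. In our game the knowledge bound forces positive and negative instances to differ in at least a $2^{-k}/3$ fraction of their entries, and we use a different argument.

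Gaussian distributions with small covariances underlie the separation of $\mathsf{BQP}$ from the polynomial hierarchy by Raz and Tal (2022). We borrow the use of Gaussian interpolation from this line of work (see Bansal and Sinha 2021). Bouland et al. (2026) showed that sufficiently small covariances also fool interactive proofs. We therefore use many levels, each with an inverse polynomial difference in covariance. Our counting argument is an encoding in the style of Razborov's (1995) proof of the switching lemma.

The complementary algorithm combines known ideas. These are the simulation-based prover (Fortnow 1989, Bellare and Petrank 1992), the recursive biased continuation of Berman et al. (2018), and the relative entropy analysis of rejection sampling (Chung and Pass 2015).

### 1.4. Organization

Section 2 gives the definitions. Section 3 constructs the hard distributions and proves the lower bound for decision lists. Section 4 presents the separation and the algorithm, and Section 5 derives the threshold. Section 6 lists open questions. The remaining proofs are in Appendices A–C.

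## 2. Problem Formulation

### 2.1. Formulation of problem and notation

Logarithms are to base 2 unless written $\ln$, and $n$ is the input length. An interactive proof for a language $\mathcal L$ has *error* $\epsilon$ if the honest prover is rejected with probability at most $\epsilon$ on inputs in $\mathcal L$, and every prover is accepted with probability at most $\epsilon$ on other inputs. We put $\lambda=\log(1/\epsilon)$.

**Definition 1 (Goldreich and Petrank 1999).** A proof has *perfect knowledge complexity* at most $k$ if there is a probabilistic polynomial-time simulator with the following property. For each input in $\mathcal L$, some set of coin tosses has probability at least $2^{-k(n)}$, and conditioned on this set the simulator's output is distributed as the verifier's view. For *statistical* knowledge complexity, the two distributions may be at negligible statistical distance.

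This is the fraction measure. Goldreich and Petrank show that, up to an additive constant, it equals the number of bits that a simulator must request from a helper.

We write $\mathsf{PKC}_\epsilon(k)\subseteq\mathsf{SKC}_\epsilon(k)$ for the resulting classes of languages. Only the honest verifier needs to be simulated. Relative to an oracle $O$, all machines have access to $O$, including the simulator and the nondeterministic machines behind an $\mathsf{NP}$ oracle.

A *term* is a partial assignment to a set of Boolean variables. A *decision list* of width $w\ge1$ is a finite sequence of terms, each assigning at most $w$ variables and carrying a label in $\{0,1\}$. The last term is empty. The output of the list is the label of its first satisfied term. The length of the list is unrestricted, and terms at different positions are regarded as distinct.

### 2.2. Assumptions

The separation uses an integer parameter $L$, the number of levels.

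**Assumption 1.** We have $2\le L\le \log n/\log\log n$ and $2^{-\log^2 n}\le\epsilon\le1/3$.

Under Assumption 1, "large $n$" means that $n$ exceeds an absolute constant. The algorithm needs its parameters to be computable.

**Assumption 2.** The function $k$ is nonnegative, integer-valued and polynomially bounded. The function $\epsilon$ takes rational values in $(0,1/3]$. Both are computable in time polynomial in $n$.

## 3. Theory

Assumption 1 is in force throughout this section.

### 3.1. The hard distributions

**3.1.1. Simple intuition.** Two players alternate messages, and a hidden score performs a random walk with small steps. In a positive instance the prover's messages determine the steps. In a negative instance the verifier's messages do. A high final score starts a new positive instance, and a low score starts a new negative one.

A prover who controls the walk can make the score high. This only requires conditioning random play on an event of moderate probability, so it reveals little. A prover who does not control the walk can do almost nothing. Yet the two kinds of instance are hard to tell apart, because they differ only by a delay of one message in each step.

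**3.1.2. Construction.** Messages belong to $\Sigma=\{0,1\}^n$, and $N=2^n$. A *round* is a prover message followed by a verifier message. A *stage* has $n$ rounds, so its transcripts form the set $\Omega=\Sigma^{2n}$. We write $\omega[i]$ for the first $i$ messages of $\omega$.

A *table of height $j$* is a function $x:\Omega^j\to\{0,1\}$. A table of height 0 is a bit. A table of height $j\ge1$ is a tuple $(x_\omega)_{\omega\in\Omega}$ of tables of height $j-1$. Set
$$\beta=n^{1/4},\qquad z=\sqrt{2\ln(20L/\epsilon)},\qquad \psi(g)=\min\{1,\max\{0,\,g-z-1\}\}.$$

For $\theta\in[0,1]$ we define a distribution $\mu_j^\theta$ on tables of height $j$. Let $\mu_0^\theta$ be Bernoulli with mean $\theta$. For $j\ge1$, proceed as follows.

1. Draw an independent standard normal $\xi_\rho$ for each nonempty prefix $\rho$ of an element of $\Omega$. Put
$$G^\theta_\omega=\sum_{i=1}^n\Big(\sqrt{\theta/n}\;\xi_{\omega[2i-1]}+\sqrt{(1-\theta)/n}\;\xi_{\omega[2i]}\Big).$$
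2. Draw independent variables $\Lambda_\omega$ with density $\frac\beta2e^{-\beta|g|}$. Put $\theta_\omega=\psi(G^\theta_\omega+\Lambda_\omega)$.
3. Draw the subtables $x_\omega\sim\mu_{j-1}^{\theta_\omega}$ independently.

Positive instances will come from $\mu_L^1$ and negative instances from $\mu_L^0$.

We write $\mu_j^\theta(h)$ for the expectation of a function $h$, and $\dot\mu_j^\theta(h)$ for its derivative in $\theta$. Let $x_{-v}$ denote all the subtables other than $x_v$. The following lemma is proved in Appendix A.

**Lemma 1.** For $j\ge1$, the map $\theta\mapsto\mu_j^\theta$ is continuously differentiable on $[0,1]$, and
$$\dot\mu_j^\theta(h)=\sum_{\{v,u\}}c_{vu}\,B_{vu}(h).$$
The sum is over unordered pairs of distinct elements of $\Omega$, and $0\le c_{vu}\le1/n$. The linear functionals $B_{vu}=B_{uv}$ depend on $j$ and $\theta$, and satisfy:

(a) $B_{vu}(h)=0$ if $h$ does not depend on $x_v$;

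(b) $|B_{vu}(h)|\le\beta^2\mu_j^\theta(|h|)$;

(c) $|B_{vu}(h)|\le\beta\,E\big|\dot\mu_{j-1}^{\theta_v}\big(h(\cdot,x_{-v})\big)\big|$, where $(\theta_v,x_{-v})$ is drawn as in the construction of $\mu_j^\theta$.

### 3.2. Expansion for the advantage of a decision list

**3.2.1. Simple intuition.** Lemma 1 gains a factor $\beta/n$ at each level, but it sums over pairs of subtables. For a list of width $w$, roughly $w^2$ pairs matter at a given input. Paying $w^2$ at every level would give nothing for $w>\sqrt n$.

Part (c) offers a choice, since the recursion may continue in either member of the pair. We continue in the one where the terms are narrower. Suppose terms have width about $w_{l-1}$ in the current subtable, and width about $w_l$ in the narrower member of the pair. Then only about $(w_{l-1}/w_l)^2$ pairs should matter. These ratios telescope to at most $w^2$. To make "narrower" meaningful, we delete terms from the list according to their widths.

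**3.2.2. The expansion.** Fix a decision list $f$ of width $w$ on tables of height $L$. Let $\mathrm{Sat}(x)$ be the set of its terms satisfied by $x$. All sets of terms below contain the final empty term. For such a set $A$, let $\Phi(A)$ be the label of its first term. Thus $f(x)=\Phi(\mathrm{Sat}(x))$. For any real function $\Psi$ on sets of terms, write $\widehat\Psi(x)=\Psi(\mathrm{Sat}(x))$.

A *node* of depth $l$ and height $L-l$ is an element of $\Omega^l$. Let $|t|_v$ be the number of entries below the node $v$ that the term $t$ assigns. For integers $a\ge0$, define operators
$$(Q_{v,a}\Psi)(A)=\Psi\big(\{t\in A:|t|_v<2^a\}\big),\qquad D_{v,a}=Q_{v,a+1}-Q_{v,a}.$$
These operators commute. With $s=\lfloor\log w\rfloor+1$, the operator $Q_{v,s}$ is the identity, so
$$\mathrm{Id}-Q_{v,0}=\sum_{a=0}^{s-1}D_{v,a}.\tag{1}$$

Let $v_0$ be a node of height $j$. A *chain below $v_0$* is a sequence $\gamma=(v_l,u_l,a_l,b_l)_{l=1}^j$ in which $v_l$ and $u_l$ are distinct children of $v_{l-1}$, and $0\le a_l\le b_l<s$. Put
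$$D_\gamma=\prod_{l=1}^jD_{v_l,a_l}D_{u_l,b_l}.$$

**Theorem 1.** Let $v_0$ have height $j\ge1$, and fix all entries that are not below $v_0$. Then for every $\Psi$ and $\theta$,
$$\big|\dot\mu_j^\theta(\widehat\Psi)\big|\le\beta\Big(\frac\beta n\Big)^j\sum_{\gamma\text{ below }v_0}\mu_j^\theta\big(|\widehat{D_\gamma\Psi}|\big).$$

*Proof.* For any $\Psi'$, the function $\widehat{Q_{v,0}\Psi'}$ does not depend on the entries below $v$. By Lemma 1(a) and (1), for distinct children $v,u$ of $v_0$,
$$B_{vu}(\widehat\Psi)=\sum_{a,b=0}^{s-1}B_{vu}\big(\widehat{D_{v,a}D_{u,b}\Psi}\big).$$
In each summand, name the two nodes so that $a\le b$. Lemma 1 then gives
$$\big|\dot\mu_j^\theta(\widehat\Psi)\big|\le\frac1n\sum_{(v,u):\,v\ne u}\ \sum_{a\le b}\Big|B_{vu}\big(\widehat{D_{v,a}D_{u,b}\Psi}\big)\Big|.$$

For $j=1$, apply Lemma 1(b). For $j>1$, apply Lemma 1(c), and then the induction hypothesis at the node $v$ to the function $D_{v,a}D_{u,b}\Psi$. Given $(\theta_v,x_{-v})$, the subtable $x_v$ has law $\mu_{j-1}^{\theta_v}$. The two expectations therefore combine into one under $\mu_j^\theta$. ∎

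### 3.3. Bounding the expansion

We bound the sum over chains separately at each input.

**Lemma 2.** For every set of terms $A$,
$$\sum_{\gamma\text{ below the root}}|D_\gamma\Phi(A)|\le\big(8Ls4^L\big)^{2L}w^2.$$

*Proof.* Fix the scales $(a_l,b_l)_{l=1}^L$. There are at most $s^{2L}$ choices. Put $a_0=s-1$, so that every term has width less than $2^{a_0+1}$.

Call the $2L$ positions $v_1,u_1,\dots,v_L,u_L$ *slots*. A slot $e$ has a fixed scale $c(e)$, and a chain fills it with a node $v(e)$. Expanding the product gives
$$D_\gamma\Phi(A)=\sum_{\sigma\in\{0,1\}^{2L}}(-1)^{|\sigma|}\,\Phi\big(\{t\in A:\ |t|_{v(e)}<2^{c(e)+\sigma_e}\text{ for all }e\}\big).\tag{2}$$
In particular $|D_\gamma\Phi(A)|\le4^L$. It remains to count the chains for which (2) is nonzero.

*Finding a witness.* Consider such a chain and a proper subset $S$ of the slots. For $\sigma\in\{0,1\}^S$, let $t_\sigma$ be the first term of $A$ that meets the constraints in (2) for the slots in $S$. We claim that there are $\sigma\in\{0,1\}^S$ and $e\notin S$ with
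$$|t_\sigma|_{v(e)}\ge2^{c(e)}.\tag{3}$$
Otherwise each $t_\sigma$ meets all the remaining constraints, however $\sigma$ is extended. The value of $\Phi$ in (2) then does not depend on the coordinates outside $S$, and the alternating sum vanishes.

*Revealing the chain.* Start with $S=\emptyset$. At each step, choose $(\sigma,e)$ satisfying (3). Add $e$ to $S$, together with every slot $v_i$ that is an ancestor of $e$. The node $v(e)$ determines the nodes in these slots. The set $S$ remains closed under taking ancestors, and it contains all the slots after at most $2L$ steps.

Call the sequence of pairs $(\sigma,e)$ the *schedule*. It determines which slots are revealed at each step. There are at most $(2L\cdot4^L)^{2L}$ schedules.

*Counting for a fixed schedule.* Consider a step whose slot $e$ has depth $l$. Let $v_q$ be the deepest ancestor of $e$ that is already revealed, taking the root $v_0$ if there is none. The nodes revealed earlier determine $t_\sigma$, and $|t_\sigma|_{v_q}<2^{a_q+1}$. By (3) and $b_l\ge a_l$, the term $t_\sigma$ assigns at least $2^{a_l}$ entries below $v(e)$.

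Distinct nodes of depth $l$ have disjoint sets of entries. The number of possibilities for $v(e)$ is therefore at most
$$2^{a_q+1-a_l}=2\prod_{i=q+1}^{l}2^{a_{i-1}-a_i}.$$
This step reveals exactly one new slot at each of the depths $q+1,\dots,l$. Over all the steps, each depth occurs exactly twice. So the number of chains with the given scales and schedule is at most
$$2^{2L}\prod_{i=1}^L2^{2(a_{i-1}-a_i)}\le4^L\,2^{2a_0}\le4^Lw^2.$$
Multiplying by $s^{2L}$, by $(2L\cdot4^L)^{2L}$ and by $4^L$ proves the lemma. ∎

**Theorem 2.** For large $n$, every decision list $f$ of width $w\le n^{L/8}$ satisfies
$$\big|\mu_L^1(f)-\mu_L^0(f)\big|\le n^{-L/4}.$$

*Proof.* Assumption 1 gives $4^L\le n^{2/\log\log n}$ and $s\le\log^2n$. Hence $(8Ls4^L)^2\le n^{1/8}$ for large $n$. By Theorem 1 and Lemma 2, for every $\theta$,
$$|\dot\mu_L^\theta(f)|\le n^{1/4}\,n^{-3L/4}\,n^{L/8}\,w^2\le n^{-L/2}w^2\le n^{-L/4}.$$
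The middle inequality uses $L\ge2$. Now integrate over $\theta\in[0,1]$. ∎

## 4. The Proof System, the Algorithm and their Analysis

### 4.1. High-level description

The separation uses the following game on a table $x$ of height $L$.

> **Protocol $\Pi_x$.** Play $L$ stages. The verifier's messages are independent and uniform in $\Sigma$. The verifier accepts the transcript $\pi\in\Omega^L$ if and only if $x(\pi)=1$.

The honest prover will approximate uniform play conditioned on a high score in every stage. The simulator simply sends uniform messages.

The algorithm applies to an arbitrary proof system, with public or private coins.

> **Algorithm $\mathcal A$.** Let $P_0$ be the prover that imitates the simulator. Obtain $P_{j+1}$ by imitating the conversations of $P_j$ with the verifier, after multiplying the weight of rejected conversations by $\epsilon$. Estimate the success probabilities of the first $O(1+k/\lambda)$ provers. Accept if some estimate exceeds $5\epsilon/4$.

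### 4.2. Main results

**Theorem 3 (Oracle separation).** Let $I$ be an infinite set of integers, and let $L=L(n)$ and $\epsilon=\epsilon(n)$ satisfy Assumption 1 for $n\in I$. There are an oracle $O$ and a language $\mathcal L\subseteq\{1^n:n\in I\}$ with the following properties.

(i) Relative to $O$, the language has a public-coin proof with soundness error at most $\epsilon$ and completeness error at most $\min\{\epsilon,2^{-n^{1/4}}\}$. Its perfect knowledge complexity, against every verifier, is at most
$$L\,(2\lambda+2\log L+35).$$

(ii) No bounded-error algorithm with an $\mathsf{NP}^O$ oracle decides $\mathcal L$ and runs in time $n^{L(n)/16}$ for all sufficiently large $n\in I$.

**Theorem 4 (Decision algorithm).** Under Assumption 2, every language in $\mathsf{SKC}_\epsilon(k)$ is decided by a bounded-error algorithm with an $\mathsf{NP}$ oracle in time $n^{O(1+k/\lambda)}\,2^{O(k)}$. This holds relative to every oracle.

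### 4.3. Proof outlines

**4.3.1. The separation.** Let $\mathrm{val}(x)$ be the largest acceptance probability of any prover in $\Pi_x$. The next two lemmas hold under Assumption 1, for large $n$.

**Lemma 3.** With probability at least $9/10$ over $x\sim\mu_L^0$, we have $\mathrm{val}(x)\le\epsilon$.

**Lemma 4.** With probability at least $9/10$ over $x\sim\mu_L^1$, some prover in $\Pi_x$ is rejected with probability at most $2^{-\beta}$ and has perfect knowledge complexity at most $L(2\lambda+2\log L+35)$ against every verifier. The simulator does not depend on $x$.

A fast algorithm with an $\mathsf{NP}$ oracle is a mixture of narrow decision lists. By Theorem 2, it must err on a table of one of these two kinds. Diagonalization then gives Theorem 3. The full proofs are in Appendix B.

**4.3.2. The algorithm.** The relative entropy of the honest conversation with respect to the conversation of $P_0$ is at most $k+2$. Each unsuccessful prover in the sequence lowers this quantity by $\Omega(\lambda)$. The recursion therefore has depth $O(1+k/\lambda)$, whatever the number of rounds. The full proof is in Appendix C.

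## 5. The Threshold between Knowledge and Error

**Corollary 1.** Suppose Assumption 2 holds and $k=O(\log n)$.

(i) If $k=O(\lambda)$, then $\mathsf{SKC}_\epsilon(k)\subseteq\mathsf{BPP}^{\mathsf{NP}}$ relative to every oracle.

(ii) Otherwise, $\mathsf{PKC}_\epsilon(k)\not\subseteq\mathsf{BPP}^{\mathsf{NP}}$ relative to some oracle. Some language in this class requires time $n^{\Omega(k/(\lambda+\log k))}$ on infinitely many lengths, even with an $\mathsf{NP}$ oracle.

*Proof.* Part (i) follows from Theorem 4.

For (ii), choose an infinite set $I$ along which $k/\lambda\to\infty$. Let $L(n)$ be the largest integer $L\le\log n/\log\log n$ with $L(2\lambda+2\log L+35)\le k$. Then $L\to\infty$ along $I$. Since $k=O(\log n)$, we also have $L=\Omega(k/(\lambda+\log k))$ and $\lambda\le\log^2n$ for large $n\in I$. Discard the small elements of $I$ and apply Theorem 3. ∎

**Corollary 2.** Each of the following holds relative to some oracle, which may depend on the functions named.

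(i) For any unbounded $k$, we have $\mathsf{PKC}_{1/3}(k)\not\subseteq\mathsf{BPP}^{\mathsf{NP}}$. In particular, $\mathsf{PKC}_{1/3}(k)\not\subseteq\mathsf{AM}\cup\mathsf{coAM}$.

(ii) For any $k=\omega(\log n)$, some language outside $\mathsf{BPP}^{\mathsf{NP}}$ has a proof with negligible error and perfect knowledge complexity $k$.

(iii) Let $k_1,k_2$ be as in Assumption 2, with $k_2\to\infty$, $k_2=O(\log n)$ and $k_1=o(k_2/\log k_2)$. Then $\mathsf{PKC}_{1/3}(k_2)\not\subseteq\mathsf{SKC}_{1/3}(k_1)$.

*Proof.* For (i), choose $I$ and $L$ as in Corollary 1. Only $L\to\infty$ is needed, and the inclusion $\mathsf{AM}\cup\mathsf{coAM}\subseteq\mathsf{BPP}^{\mathsf{NP}}$ relativizes.

For (ii), do the same with $\lambda=\min\{\log^2n,\sqrt{k\log n}\}$. This is both $\omega(\log n)$ and $o(k)$.

For (iii), the language of Corollary 1(ii) for $k_2$ requires time $n^{\Omega(k_2/\log k_2)}$. By Theorem 4, time $n^{O(1+k_1)}$ suffices for every language in $\mathsf{SKC}_{1/3}(k_1)$. ∎

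## 6. Conclusion

We showed that the classical upper bounds for logarithmic knowledge complexity fail, relative to an oracle, when the error is constant. In the logarithmic range, a relativizing containment in $\mathsf{BPP}^{\mathsf{NP}}$ holds exactly when $k/\log(1/\epsilon)$ is bounded. Several questions remain.

**The polynomial hierarchy.** Do $\mu_L^0$ and $\mu_L^1$ fool constant-depth circuits of size $2^{\mathrm{poly}(n)}$ as $L\to\infty$? Our deletion operators rely on the widths of individual terms, and we do not know an analogue for deeper circuits.

**The exact exponent.** For constant error our bounds are $n^{\Omega(k/\log k)}$ and $n^{O(k)}$. The gap arises because we give each stage soundness error $O(1/L)$.

**Other recursive problems.** Theorem 2 uses only the properties listed in Lemma 1. It would be useful to identify other recursive distributions with these properties.

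## References

Aiello W, Goldwasser S, Håstad J (1990) On the power of interaction. *Combinatorica* 10(1).

Aiello W, Håstad J (1991) Statistical zero-knowledge languages can be recognized in two rounds. *Journal of Computer and System Sciences* 42(3).

Bansal N, Sinha M (2021) $k$-Forrelation optimally separates quantum and classical query complexity. *Proceedings of STOC*.

Bellare M, Goldreich O, Petrank E (2000) Uniform generation of NP-witnesses using an NP-oracle. *Information and Computation* 163(2).

Bellare M, Petrank E (1992) Making zero-knowledge provers efficient. *Proceedings of STOC*.

Berman I, Haitner I, Tentes A (2018) Coin flipping of any constant bias implies one-way functions. *Journal of the ACM* 65(3).

Bouland A, Huang A, Natarajan A, Shalit I, Tal A (2026) $\mathsf{BQP}\subseteq\mathsf{IP}$ does not relativize. arXiv:2609.25680.

Chung KM, Pass R (2015) Tight parallel repetition theorems for public-coin arguments using KL-divergence. *Proceedings of TCC*.

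Fortnow L (1989) The complexity of perfect zero-knowledge. *Advances in Computing Research* 5.

Goldreich O, Håstad J (1998) On the complexity of interactive proofs with bounded communication. *Information Processing Letters* 67(4).

Goldreich O, Ostrovsky R, Petrank E (1998) Computational complexity and knowledge complexity. *SIAM Journal on Computing* 27(4).

Goldreich O, Petrank E (1999) Quantifying knowledge complexity. *Computational Complexity* 8(1).

Goldreich O, Vadhan S, Wigderson A (2002) On interactive proofs with a laconic prover. *Computational Complexity* 11.

Goldwasser S, Micali S, Rackoff C (1989) The knowledge complexity of interactive proof systems. *SIAM Journal on Computing* 18(1).

Göös M, Kamath P, Pitassi T, Watson T (2019) Query-to-communication lifting for $\mathsf P^{\mathsf{NP}}$. *Computational Complexity* 28.

Mantri A (2026) Classical verification of quantum computation beyond the polynomial hierarchy. arXiv:2610.37635.

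Petrank E, Tardos G (2002) On the knowledge complexity of NP. *Combinatorica* 22(1).

Raz R, Tal A (2022) Oracle separation of BQP and PH. *Journal of the ACM* 69(4).

Razborov A (1995) Bounded arithmetic and lower bounds in Boolean complexity. *Feasible Mathematics II* (Birkhäuser).

Sahai A, Vadhan S (2003) A complete problem for statistical zero knowledge. *Journal of the ACM* 50(2).

Talagrand M (2011) *Mean Field Models for Spin Glasses, Volume I* (Springer).

## Appendix A. Proof of Lemma 1

We use the Gaussian interpolation formula (Talagrand 2011, Section 1.3). Let $G^0,G^1$ be independent centered Gaussian vectors with covariance matrices $C^0,C^1$, and let $G^\theta=\sqrt\theta\,G^1+\sqrt{1-\theta}\,G^0$. If $F$ has bounded continuous derivatives up to order two, then for $0<\theta<1$,
$$\frac{d}{d\theta}E\,F(G^\theta)=\frac12\sum_{v,u}(C^1_{vu}-C^0_{vu})\,E\,\partial_v\partial_uF(G^\theta).\tag{4}$$

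Our fields have this form, and all their variances equal 1. Suppose $v\ne u$ share exactly $r$ initial messages. Then $C^1_{vu}=\lceil r/2\rceil/n$ and $C^0_{vu}=\lfloor r/2\rfloor/n$. Thus the diagonal terms in (4) vanish, and $c_{vu}:=C^1_{vu}-C^0_{vu}$ belongs to $\{0,1/n\}$.

Regard distributions on tables as vectors, and argue by induction on $j$. The map $\theta\mapsto\mu_0^\theta$ is affine. Suppose $\theta\mapsto\mu_{j-1}^\theta$ is continuously differentiable, and put
$$\nu(g)=E\,\mu_{j-1}^{\psi(g+\Lambda)}.$$
This is the convolution of a bounded Lipschitz function with the density of $\Lambda$. Differentiating one factor or the other gives
$$\nu'(g)=E\big[\psi'(g+\Lambda)\,\dot\mu_{j-1}^{\psi(g+\Lambda)}\big]=\beta\,E\big[\operatorname{sgn}(\Lambda)\,\mu_{j-1}^{\psi(g+\Lambda)}\big].\tag{5}$$
Differentiating both factors expresses $\nu''$ as the convolution of a bounded function with an integrable one. So $\nu''$ is bounded and continuous.

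By construction, $\mu_j^\theta=E\bigotimes_\omega\nu(G^\theta_\omega)$. Formula (4) gives the asserted identity on $(0,1)$, with
$$B_{vu}=E\Big[\nu'(G^\theta_v)\otimes\nu'(G^\theta_u)\otimes\bigotimes_{\omega\ne v,u}\nu(G^\theta_\omega)\Big].$$
Both $\mu_j^\theta$ and this expression are continuous on $[0,1]$. Continuous differentiability therefore extends to the endpoints.

Part (a) holds because $\nu'(g)$ has total mass zero. Using the second form in (5) at both $v$ and $u$ gives
$$B_{vu}(h)=\beta^2E\big[\operatorname{sgn}(\Lambda_v)\operatorname{sgn}(\Lambda_u)\,h(x)\big],$$
which proves (b). Using the first form at $v$ and the second at $u$ gives
$$B_{vu}(h)=\beta\,E\Big[\operatorname{sgn}(\Lambda_u)\,\psi'(G^\theta_v+\Lambda_v)\,\dot\mu_{j-1}^{\theta_v}\big(h(\cdot,x_{-v})\big)\Big].$$
Since $|\psi'|\le1$ almost everywhere, this proves (c). ∎

## Appendix B. Proofs for the oracle separation

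### B.1. Proof of Lemma 3

Let $r_j$ be the mean of $\mathrm{val}(x)$ under $\mu_j^0$, for the game with $j$ stages. Then $r_0=0$.

Draw $x\sim\mu_j^0$ with $j\ge1$. For a prefix $\rho$ consisting of complete rounds of the first stage, let $V(\rho)$ be the best acceptance probability from $\rho$. Before the stage ends,
$$V(\rho)=\max_{m\in\Sigma}\frac1N\sum_{m'\in\Sigma}V(\rho mm').$$

When $\theta=0$, the Gaussian variables attached to prover messages in this stage are not used. So, given the variables attached to $\rho$ and its prefixes, the $N^2$ values $V(\rho mm')$ are independent and identically distributed in $[0,1]$. By Hoeffding's lemma, each of the $N$ averages is sub-Gaussian with variance parameter $1/(4N)$. It follows that
$$E\,V(\rho)\le E\,V(\rho mm')+\sqrt{\ln N/(2N)}.$$

At the end $\omega$ of the stage, $\theta_\omega=0$ unless $G^0_\omega>z$ or $\Lambda_\omega>1$. Hence
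$$r_j\le r_{j-1}+e^{-z^2/2}+e^{-\beta}+n\sqrt{\ln N/(2N)}.$$
We have $e^{-z^2/2}=\epsilon/(20L)$. By Assumption 1, the last two terms also total at most $\epsilon/(20L)$ for large $n$. Thus $r_L\le\epsilon/10$, and Markov's inequality completes the proof. ∎

### B.2. Proof of Lemma 4

Realize the whole recursion on one probability space. Each nonempty prefix $\rho$ of a full transcript has its own normal variable $\xi_\rho$. Each node other than the root has its own variable $\Lambda$. All of these are independent.

**Ideal weights.** For a full transcript $\pi$, let $F_\pi$ be the following event. In each of the $L$ stages, the sum of $\xi_\rho/\sqrt n$, over the $n$ prefixes $\rho$ of $\pi$ that end in a prover message of that stage, is at least $z+3$. Then $\Pr(F_\pi)=p^L$, where
$$p=\Pr\big(\mathcal N(0,1)\ge z+3\big)\ge(2\pi)^{-1/2}e^{-(z+4)^2/2}\ge(2\pi)^{-1/2}e^{-z^2-16}.$$
This gives $\log(1/p)\le2\lambda+2\log L+34$. Put $\kappa=\lceil L\log(1/p)\rceil$ and $K=2^\kappa$. Then
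$$\kappa\le L(2\lambda+2\log L+35)=O(\log^3n).$$

For a prefix $\rho$ of $\pi$, define
$$W(\rho)=p^{-L}\Pr\big(F_\pi\ \big|\ \xi_{\rho'}\text{ for all nonempty prefixes }\rho'\text{ of }\rho\big).$$
This does not depend on which extension $\pi$ is used. We have $W(\emptyset)=1$ and $0\le W\le K$, and a verifier message leaves $W$ unchanged.

Suppose the prover speaks after $\rho$. Given the variables along $\rho$, the values $W(\rho m)$ are independent with mean $W(\rho)$. Writing $\overline W(\rho)=N^{-1}\sum_mW(\rho m)$, we obtain
$$E\,|\overline W(\rho)-W(\rho)|\le K/\sqrt N.\tag{6}$$

If $F_\pi$ occurs and the $L$ variables $\Lambda$ along $\pi$ are all at least $-1$, then the parameter $\theta$ stays equal to 1 along $\pi$. In that case $x(\pi)=1$. Since $W(\pi)=p^{-L}\mathbf 1_{F_\pi}$,
$$E\big[W(\pi)(1-x(\pi))\big]\le Le^{-\beta}.\tag{7}$$

**Exact weights.** We next replace $W$ by weights $y(\rho)\in\{0,1/N,2/N,\dots,K\}$ that average exactly. Set $y(\emptyset)=1$, and let verifier messages leave $y$ unchanged.

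When the prover speaks after $\rho$, first round each $W(\rho m)$ down to a multiple of $1/N$. Then change these numbers in steps of $1/N$, all in the same direction and within $[0,K]$, until their sum is $Ny(\rho)$. This is possible because $Ny(\rho)$ is an integer in $[0,NK]$. Call the results $y(\rho m)$. They satisfy
$$\frac1N\sum_my(\rho m)=y(\rho),\qquad\frac1N\sum_m|y(\rho m)-W(\rho m)|\le|y(\rho)-\overline W(\rho)|+\frac2N.$$
There are $nL$ prover messages. By (6), for an independent uniform transcript $\pi$,
$$E\,|y(\pi)-W(\pi)|\le3nLK/\sqrt N.\tag{8}$$

**The prover.** After $\rho$, the prover sends $m$ with probability $y(\rho m)/(Ny(\rho))$. Prefixes of weight zero are never reached. A missing or malformed verifier message is read as $0^n$.

Fix any verifier and its coins. The prover's probabilities telescope, so a transcript $\pi$ has exactly $y(\pi)$ times the probability it would have under uniform prover messages. Against the honest verifier, the rejection probability is therefore the average of $y(\pi)(1-x(\pi))$ over all $\pi$. By (7) and (8), its expectation is at most
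$$Le^{-\beta}+3nLK/\sqrt N\le2^{-\beta}/10$$
for large $n$. Markov's inequality gives the completeness claim.

**The simulator.** The simulator runs the given verifier against uniform prover messages and outputs the verifier's view. It also tosses $2n$ further coins, which represent a uniform multiple $U$ of $2^{-2n}$ in $[0,1)$.

Consider the set of coin tosses for which $U<y(\pi)/K$. Since $\kappa\le n$, the number $y(\pi)/K$ is a multiple of $2^{-2n}$. The probability of lying in this set and producing a given view is thus exactly $1/K$ times the real probability of that view. So the set has probability $2^{-\kappa}$, and conditioned on it the simulation is perfect. ∎

### B.3. Proof of Theorem 3

We take the $\mathsf{NP}^O$ oracle to be the standard complete language, in which a query of length at most $T$ concerns a nondeterministic computation of at most $T$ steps. The next lemma is standard (see Göös et al. 2019).

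**Lemma 5.** Fix all of $O$ except a table $x$. The output of a deterministic time-$T$ algorithm with an $\mathsf{NP}^O$ oracle is computed by a decision list in $x$ of width at most $T^2$.

*Proof.* Treat direct queries to $O$ as $\mathsf{NP}^O$ queries, and pad so that there are exactly $T$ queries. Go through the answer strings in $\{0,1\}^T$ in decreasing lexicographic order. Each string determines the queries and the output, where we stop the algorithm after $T$ steps.

For each string, consider every choice of an accepting computation path for each query answered 1. If the values of $x$ assumed by these paths are consistent, list them as a term and label it with the output. Such a term has width at most $T^2$. The all-zero string contributes the empty term.

The true answer string has a satisfied term. A larger string first differs from it at a query whose true answer is 0, so it has no satisfied term. ∎

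**Layout of the oracle.** Reserve for each $n$ a separate region of strings of length at least $n$ and at most polynomial in $n$. A region is either empty, or holds a header recording $L(n)$ together with a table $x$ of height $L(n)$.

Call a table *positive* if it satisfies the conclusion of Lemma 4, and *negative* if it satisfies the conclusion of Lemma 3. We only store tables of these two kinds, and only at large $n\in I$. Let $\mathcal L$ consist of the strings $1^n$ whose region holds a positive table.

On input $1^n$, the verifier reads the header. It rejects if there is none, and otherwise runs $\Pi_x$. It rejects all other inputs. Since $2^{-\beta}\le\epsilon$ for large $n$, this proves (i).

**Diagonalization.** List all randomized oracle algorithms so that each appears infinitely often. To treat the next one, choose a large $n\in I$ that exceeds the length of every string fixed so far. Stop the algorithm after $T=\lfloor n^{L(n)/16}\rfloor$ steps. Write the header of region $n$. Outside the table of that region, fix every undecided string of length at most $T$ to be absent from $O$.

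Let $q(x)$ be the probability that the algorithm accepts $1^n$ when the table is $x$. By Lemma 5, $q$ is an average of decision lists of width at most $n^{L/8}$. Theorem 2 gives
$$|\mu_L^1(q)-\mu_L^0(q)|\le n^{-L/4}<1/5.$$

Suppose that $q\ge2/3$ on all positive tables and $q\le1/3$ on all negative tables. Lemmas 3 and 4 would then give $\mu_L^1(q)\ge3/5$ and $\mu_L^0(q)\le2/5$, a contradiction. So the algorithm fails on some positive or negative table, and we store that table. Later steps change only strings longer than $T$, so the failure persists.

An algorithm that meets the time bound for all sufficiently large $n\in I$ is eventually treated at a length where it is not stopped early. It therefore does not decide $\mathcal L$. This proves (ii). ∎

## Appendix C. Proof of Theorem 4

We use the theorem of Bellare et al. (2000): with an $\mathsf{NP}$ oracle, an exactly uniform element of a nonempty, polynomial-time recognizable set of strings of a given length can be sampled in expected polynomial time. That theorem relativizes, as does every step below.

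Replacing $\epsilon$ by $\max\{\epsilon,2^{-k-2}\}$, we may assume that $\lambda\le k+2$.

**Setup.** Fix an input. Pad the protocol so that transcripts have a fixed format and length $\ell=\mathrm{poly}(n)$. Let the verifier's last message be its decision $\mathrm{acc}\in\{0,1\}$.

Given a possible transcript prefix, the verifier's coins are uniform among those consistent with it, whoever the prover is. So the conditional law of the verifier's next message does not depend on the prover. It can be sampled in expected polynomial time with the $\mathsf{NP}$ oracle.

Let $M_0$ be the equal mixture of the simulator's transcript and a uniform string of length $\ell$. Malformed simulator outputs are replaced by a fixed transcript. For $j\ge0$, define the following.

- The prover $P_j$ draws each message from its conditional law under $M_j$, given the transcript so far.
- $R_j$ is the law of the conversation between $P_j$ and the verifier, and $\alpha_j$ is its acceptance probability.
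- $M_{j+1}(\pi)$ is proportional to $R_j(\pi)\,\epsilon^{1-\mathrm{acc}(\pi)}$.

By induction, each $P_j$ gives every message positive probability after every prefix consistent with the verifier. So these definitions make sense.

On inputs outside the language, soundness gives $\alpha_j\le\epsilon$ for all $j$.

**Inputs in the language.** Let $R$ be the law of the honest conversation, and write $\mathrm{KL}$ for relative entropy in bits. By Definition 1, $R$ is at negligible distance from a law $R'$ with $R'\le2^{k+1}M_0$ pointwise. Hence $\mathrm{KL}(R'\|M_0)\le k+1$.

We have $0\le\log(1/M_0)\le\ell+1$. Also, the entropies of two laws on $\{0,1\}^\ell$ at negligible distance differ by $o(1)$. Therefore $\mathrm{KL}(R\|M_0)\le k+2$ for all sufficiently large $n$.

The chain rule writes $\mathrm{KL}(R\|M_j)$ as a sum of nonnegative contributions, one for each message. Passing from $M_j$ to $R_j$ keeps the prover's contributions and makes the verifier's contributions zero. So $\mathrm{KL}(R\|R_j)\le\mathrm{KL}(R\|M_j)$ for every $j$. Together with the definition of $M_{j+1}$, this gives
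$$\mathrm{KL}(R\|R_{j+1})\le\mathrm{KL}(R\|R_j)-\lambda\,R(\mathrm{acc}=1)+\log\big(1+(\epsilon^{-1}-1)\alpha_j\big).$$

Suppose that $\alpha_j\le3\epsilon/2$. We have $\frac32(1-\epsilon)\ge1$, and $\log(1+g)\le g$ for $g\ge1$. So the last term is at most $\frac32(1-\epsilon)$. Completeness gives $R(\mathrm{acc}=1)\ge1-\epsilon$. Since $\lambda\ge\log3$, the relative entropy falls by at least
$$(1-\epsilon)\big(\lambda-\tfrac32\big)\ge\lambda/30.$$
It starts at no more than $k+2$ and is never negative. Hence $\alpha_j>3\epsilon/2$ for some $j\le J:=\lceil30(k+2)/\lfloor\lambda\rfloor\rceil$.

**Running time.** A message of $P_0$ can be sampled in expected polynomial time with the $\mathsf{NP}$ oracle.

To sample a message of $P_{j+1}$ after a given prefix, continue the conversation from that prefix using $P_j$ and the verifier's conditional laws. Keep the completed transcript with probability $\epsilon^{1-\mathrm{acc}}$, and otherwise try again. Output the next message of the kept transcript.

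The expected number of trials is at most $1/\epsilon$, and each trial makes at most $\ell$ calls to $P_j$. These bounds hold for every input and prefix. A sample from $R_j$ thus takes expected time $(\mathrm{poly}(n)/\epsilon)^{j+1}$.

For each $j\le J$, draw $O(\epsilon^{-1}\log(J+2))$ samples from $R_j$. Accept if some empirical acceptance rate exceeds $5\epsilon/4$. By the Chernoff bound, this errs with probability at most $1/10$. Stopping after ten times the expected running time adds at most $1/10$ to the error. The finitely many short inputs are hardwired.

Since $J=O(1+k/\lambda)$ and $\lambda\le k+2$, the total time is $n^{O(1+k/\lambda)}\,2^{O(k)}$. ∎
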